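\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Random Surface Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}

\begin{document}

\title{Surface subgroups from a single relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calegari and Walker that a random ascending
HNN extension of a free group contains a surface subgroup. The surface is tiled by
copies of one defining relation, and it is injective because it is independent of the
others. No computer calculation is involved, and the probability of failure is shown
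to be exponentially small.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gromov's question}

A {\em surface subgroup} will mean a subgroup isomorphic to the fundamental group of
a closed orientable surface of genus at least $2$.

\begin{question}[Gromov]
Must a hyperbolic group with one end have a surface subgroup?
\end{question}

Surface subgroups have been found in, among other places,
\begin{enumerate}
\item closed hyperbolic $3$-manifold groups (Kahn--Markovic \cite{KM});
\item random ascending HNN extensions of free groups (Calegari--Walker \cite{CW});
\item random graphs of free groups and random groups (Calegari--Wilton \cite{CWil},
Calegari--Walker \cite{CWgroups});
\item one-ended hyperbolic graphs of free groups with cyclic edge groups (Wilton
\cite{Wilton}).
\end{enumerate}
Our purpose is to give a simpler proof of (2).

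\subsection{The result}

Let $F$ be a free group with a fixed basis. A {\em random endomorphism of length $n$}
sends the generators to independent, uniformly distributed reduced words of length
$n$. Write
$$F*_\phi=\langle F,t \mid txt^{-1}=\phi(x) \text{ for } x\in F\rangle.$$

\begin{mainthm}
For each $k\ge 2$ there is $c>0$ with the following property. If $F$ is free of rank
$k$ and $\phi$ is a random endomorphism of length $n$, then $F*_\phi$ has a surface
subgroup with probability $1-O(e^{-cn})$.
\end{mainthm}

This is the Random $f$-folded Surface Theorem of \cite{CW}, with the error term
improved from $O(e^{-n^c})$. The separate results of that paper on the Gromov norm and
on Sapir's group are not considered here.

\subsection{Method}

Fix one generator $a$. We build a folded fatgraph $X$, of valence at most $3$ and of
size polynomial in $n$, whose boundary covers the loops $a$ and $\phi(a)$. Its
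trivalent vertices are joined by the maximal repeated subwords of these loops.
{\em Every} maximal repeat is used, all with nearly the same multiplicity, and the
multiplicities come from two explicit formulas and a short lemma of linear algebra.
The relation $tat^{-1}=\phi(a)$ then closes up a finite cover of $X$ to a surface.

The images of the other generators have played no role so far. The number of words of
length $\ell$ that can be read in $X$ is at most $n^{O(1)}2^\ell$, out of more than
$3^\ell$ reduced words. So no long piece of those images can be read in $X$, and
injectivity follows from a cancellation argument in a tree.

\subsection{Relation to earlier work}

The construction in \cite{CW} has four stages: a reservoir of short loops is folded
off, most of what is left is paired at random, the remainder is absorbed into the
reservoir, and the reservoir is glued up. The last stage rests on a computer
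calculation with $4376$ kinds of loop. The Thin Fatgraph Theorem of \cite{CWgroups}
keeps this plan, and replaces the computer by a long combinatorial argument (which, as
is pointed out there, can be shortened if orientability is dropped). To get injectivity
in $F*_\phi$, the fatgraph in \cite{CW} must also be prescribed near certain vertices,
and the folding of stacks of fatgraphs must be controlled. None of these steps occurs
below, and no result of those papers is used.

We do borrow several ideas. Weighted rectangles and triangles, tags and
pseudorandomness are adapted from \cite{CW}. The closest ancestor of our construction
is \cite[\S 4]{CWrigid}, where the tripods in a random word are shown to glue up
{\em almost} exactly along maximal common subwords; the leftover is paired there with no
regard to folding. Possibly nonorientable folded surfaces are studied by Kim--Wilton
\cite{KW}, and Kim--Oum \cite{KO} build them from uniform weights on pairs of edges
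when all generators occur exactly equally often. Removing a small imbalance by a
homological argument is the strategy of Kahn--Markovic \cite{KMpants}. Playing the small
number of paths in a trivalent fatgraph against independent random relations comes from
\cite{CWgroups}. Finally, Wilton \cite{Wilton} constructs surfaces with prescribed
boundary in far greater generality, but his theorem does not supply the bounds on
valence and size that we need.

\section{Trivalent Fatgraph Theorem}

\subsection{Labeled graphs}

Let $F$ have rank $k\ge 2$. A {\em letter} is a generator or its inverse. All our
graphs are {\em labeled}: each oriented edge carries a letter, and the reversed edge
carries the inverse letter. A graph is {\em folded} \cite{Stallings} if the edges
leaving any vertex have distinct labels. In a folded graph a path is determined by its
initial vertex and its label, and immersed paths have reduced labels.

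Let $L$ be a nonempty finite disjoint union of folded circles, with $|L|$ edges. For a
nonempty reduced word $\sigma$, let $N(\sigma)$ be the number of paths in $L$, running
in either direction, with label $\sigma$. Thus $N(\sigma)=N(\sigma^{-1})$.

\begin{definition}
We call $L$ {\em irredundant} if infinite immersed paths which begin with different
oriented edges have different labels. We call it {\em $\epsilon$-pseudorandom} if
$$1-\epsilon\le \frac{2k(2k-1)^{|\sigma|-1}}{2|L|}\,N(\sigma)\le 1+\epsilon$$
for all reduced words $\sigma$ of length $6$. By summation, the same then holds for
shorter words.
\end{definition}

\subsection{Fatgraphs}

A {\em fatgraph} is a finite graph $X$ together with a thickening to a compact surface
$S(X)$, made of a disk for each vertex and a band for each edge. We allow $S(X)$ to be
disconnected or nonorientable. The collapse $S(X)\to X$ makes $\partial S(X)$ a labeled
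graph, with $r$ vertices over each $r$-valent vertex of $X$.

\begin{definition}
A fatgraph $X$ {\em spans} $L$ if there is a label-preserving covering map
$\partial S(X)\to L$, of the same positive degree over every component, such that
\begin{itemize}
\item[$(*)$] distinct vertices of $\partial S(X)$ over the same vertex of $X$ have
distinct images in $L$.
\end{itemize}
\end{definition}

\begin{theorem}[Trivalent Fatgraph]\label{thm:fatgraph}
There are $\epsilon,C>0$, depending only on $k$, such that every irredundant
$\epsilon$-pseudorandom $L$ is spanned by a folded fatgraph $X$ with at most $|L|^C$
vertices, all of valence $2$ or $3$. Every component of $X$ has $\chi<0$.
\end{theorem}

We prove this in \S~\ref{sec:proof}, after deducing the main theorem from it.

\section{Random HNN extensions}

\subsection{Cancellation}

Let $\phi$ send each generator to a reduced word of length $n$, and let $\ell$ be an
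integer with $1\le\ell\le n/13$. In this subsection and the next we assume that
\begin{itemize}
\item[(U)] no word of length $\ell$ occurs in two different places among the $2k$ words
$\phi(x)$, where $x$ runs over the letters.
\end{itemize}
Fewer than $\ell$ letters of each factor cancel in $\phi(x)\phi(y)$ when $y\ne x^{-1}$.
So $\phi$ is injective, and $F$ embeds in $F*_\phi$.

Fix a generator $a$. Write the reduced word $\phi(a)$ as $qwq^{-1}$ with $w$ cyclically
reduced, and let $L$ consist of two circles labeled $a$ and $w$. By (U) we have
$|q|<\ell$, and $w$ is not a proper power. Since $|w|>1$, and no nontrivial element of
$F$ is conjugate to its inverse, $L$ is irredundant. Put $\tau=q^{-1}t$, so that
\begin{equation}\label{eq:tau}
\tau a\tau^{-1}=w,\qquad \tau x\tau^{-1}=q^{-1}\phi(x)q \quad (x\in F).
\end{equation}

\begin{definition}
The letters other than $a^{\pm1}$ are {\em spare}. A {\em block} is a subword of length
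$\ell$ of $\phi(x)$, for some spare letter $x$. An element of $F$ is {\em plain} if its
reduced word contains no block.
\end{definition}

The inverse of a block is a block, and $1$ and $q^{\pm1}$ are plain.

\begin{lemma}\label{lem:tree}
Let $x_1,\dots,x_m$ be spare letters, where $m\ge1$, and let each of $u_0,\dots,u_m$ be
a product of at most five plain elements. Suppose that $u_j\ne1$ whenever
$x_{j+1}=x_j^{-1}$. Then $u_0\phi(x_1)u_1\cdots\phi(x_m)u_m$ is not plain.
\end{lemma}
\begin{proof}
The product traces a path $U_0A_1U_1\cdots A_mU_m$ in the Cayley tree of $F$. Here $A_j$
is a geodesic labeled $\phi(x_j)$, and $U_j$ consists of at most five geodesics with
plain labels. So each $U_i$ contains fewer than $5\ell$ edges of each $A_j$.

Next, $A_j$ and $A_{j+1}$ share fewer than $\ell$ edges. Otherwise they coincide up to
orientation, by (U). As $U_j$ cannot contain $A_j$, it does not join the two ends of
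$A_j$. Hence $u_j=1$ and $x_{j+1}=x_j^{-1}$, which was excluded.

The connected set $U_j\cup A_{j+1}$ therefore meets $A_j$ in a terminal segment of
length less than $6\ell$. Likewise $A_{j-1}\cup U_{j-1}$ meets $A_j$ in an initial
segment of length less than $6\ell$. (Take $A_0$ and $A_{m+1}$ to be empty.) Let $B_j$
be $A_j$ with $6\ell$ edges removed from each end. No edge of $B_j$ is used by
$B_{j\pm1}$, or by the two portions of the path adjacent to $B_j$ in the complement of
$B_1,\dots,B_m$. So when these complementary portions are replaced by geodesics, the
whole path becomes a geodesic. It contains $B_1$, which has length $n-12\ell\ge\ell$.
\end{proof}

\begin{lemma}\label{lem:words}
Suppose that all powers of $a$ and of $w$ are plain. Consider a word
$$W=g_0\tau^{e_1}g_1\cdots\tau^{e_r}g_r,\qquad r\ge1,\quad e_i=\pm1,$$
in which the $g_i$ are plain reduced words, the partial sums $e_1+\dots+e_i$ are
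nonnegative, and $e_1+\dots+e_r=0$. If $W$ has no subword $\tau a^m\tau^{-1}$ or
$\tau^{-1}w^m\tau$ with $m\in\Z$, then $W$ represents an element of $F$ which is not
plain.
\end{lemma}
\begin{proof}
We use induction on $r$. Splitting $W$ where the partial sums vanish gives
$$W=h_0(\tau W_1\tau^{-1})h_1\cdots(\tau W_s\tau^{-1})h_s,$$
where each $h_j$ is one of the $g_i$, and $h_j\notin\langle w\rangle$ for $0<j<s$. Each
$W_j$ represents an element of $F-\langle a\rangle$. This is a hypothesis if $W_j$
involves no $\tau$. Otherwise it follows by induction, because the powers of $a$ are
plain.

Write this element as a reduced word, which contains a spare letter, and apply
\eqref{eq:tau} letter by letter. Then $W$ takes the form
$u_0\phi(x_1)u_1\cdots\phi(x_m)u_m$ with the $x_i$ spare and $m\ge1$. The outer factors
have the form $h_0w^\alpha q^{-1}$ and $qw^\alpha h_s$. An inner factor $u_i$ arising
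within one $W_j$ has the form $qw^\alpha q^{-1}$, where $\alpha\ne0$ if
$x_{i+1}=x_i^{-1}$. Any other inner factor has the form $qw^\alpha h_jw^\beta q^{-1}$
with $0<j<s$, and so is nontrivial. Now apply Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Closing up the surface}

\begin{proposition}\label{prop:injective}
Let $X$ be a folded fatgraph spanning $L$, each component of which has $\chi<0$. If no
path in $X$ is labeled by a block, then $F*_\phi$ has a surface subgroup.
\end{proposition}
\begin{proof}
We first arrange that all components of $\partial S(X)$ cover their images in $L$ with
the same degree. Let their degrees be $d_i$, let $d$ be a large common multiple, and cap
off the $i$th component with a disk containing a cone point of order $d/d_i$. We get
closed $2$-orbifolds of negative Euler characteristic, and every such orbifold is
finitely covered by a surface \cite[\S 2]{Scott}. Take disjoint copies of these covers
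so as to have the same degree over each orbifold, and remove the preimages of the caps.
The result is the thickening of a finite cover of $X$, which inherits all the
hypotheses and which we rename $X$. Now every boundary component is labeled $a^d$ or
$w^d$, and there are equally many of each kind.

Match the two kinds in pairs. For each pair, let $v_j^+$ and $v_j^-$, for $j\in\Z/d$, be
the initial vertices of the successive copies of $w$ and of $a$ respectively. Attach to
$X$ an edge labeled $\tau$ from the image of $v_j^+$ to the image of $v_j^-$. Then attach
a $2$-cell along the loop through $v_j^+,v_j^-,v_{j+1}^-,v_{j+1}^+$ labeled
$\tau a\tau^{-1}w^{-1}$. The resulting complex $\Sigma$ is homotopy equivalent to the
closed surface obtained by joining the matched boundary components of $S(X)$ by annuli,
and each of its components has $\chi<0$. By $(*)$, each vertex has at most one incoming
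and at most one outgoing $\tau$-edge, so the $1$-skeleton of $\Sigma$ is folded.

By \eqref{eq:tau}, reading labels defines a homomorphism from the fundamental group of a
component of $\Sigma$ to $F*_\phi$. Suppose that it is not injective. Among the essential
edge loops with trivial image, choose an immersed one $\gamma$ with the fewest
$\tau$-edges. It has at least one, since $X$ is folded and $F$ embeds in $F*_\phi$.

By foldedness, a path labeled $\tau a^m\tau^{-1}$ crosses one of the annuli, runs along
its boundary, and crosses back. It is therefore homotopic rel endpoints to a path in
$X$. The same goes for a path labeled $\tau^{-1}w^m\tau$. So $\gamma$ contains no path of
either kind. The exponent sum of $\tau$ along $\gamma$ is zero, since exponent sum is a
homomorphism $F*_\phi\to\Z$. We may thus choose the initial vertex so that all partial
sums are nonnegative. Immersed paths in $X$ have plain labels, and these labels include
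all powers of $a$ and $w$. By Lemma~\ref{lem:words} the image of $\gamma$ is not plain.
But it is trivial, a contradiction.

If the component of $\Sigma$ is nonorientable, pass to its orientable double cover.
\end{proof}

\subsection{Random Surface Theorem}

\begin{lemma}\label{lem:random}
Given $\epsilon>0$ there is $\delta\in(0,1/13]$ such that, for
$\ell=\lfloor\delta n\rfloor$ and $\phi$ a random endomorphism of length $n$, condition
{\rm (U)} holds and $L$ is $\epsilon$-pseudorandom, except with probability
exponentially small in $n$.
\end{lemma}
\begin{proof}
Reveal the images of the generators one letter at a time. Given the past, any specified
letter comes next with probability at most $1/3$. If (U) fails, then two subwords of
length $\ell$, in different positions, are equal or inverse. In the second case they do
not overlap, since the overlap would be a reduced word equal to its own inverse. In
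either case, each letter of the later subword is dictated by a letter revealed earlier.
So (U) fails with probability at most $2(kn)^23^{-\ell}$.

For an irreducible finite Markov chain, the probability that the frequency of a state
during $n$ steps differs from its stationary probability by more than a fixed amount is
exponentially small in $n$ \cite[\S 3.1]{DZ}. The successive subwords of length $6$ of
$\phi(a)$ form such a chain, with uniform stationary distribution. Moreover $|L|$ differs
from $n$, and $N(\sigma)$ differs from the number of copies of $\sigma^{\pm1}$ in
$\phi(a)$, by at most $2|q|+6$. Since (U) gives $|q|<\delta n$, any sufficiently small
$\delta$ will do.
\end{proof}

\begin{theorem}[Random Surface]\label{thm:main}
For each $k\ge 2$ there is $c>0$ with the following property. If $F$ is free of rank
$k$ and $\phi$ is a random endomorphism of length $n$, then $F*_\phi$ has a surface
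subgroup with probability $1-O(e^{-cn})$.
\end{theorem}
\begin{proof}
Take $\epsilon,C$ from Theorem~\ref{thm:fatgraph} and $\ell$ from
Lemma~\ref{lem:random}. Note that $L$ depends only on $\phi(a)$. For each value of
$\phi(a)$ making $L$ irredundant and $\epsilon$-pseudorandom, fix a fatgraph $X$ as in
Theorem~\ref{thm:fatgraph}. Except with exponentially small probability, (U) holds and
$X$ is defined.

Condition on a value of $\phi(a)$ for which $X$ is defined. There are at most
$(n+1)^C\cdot3\cdot2^{\ell-1}$ immersed paths of length $\ell$ in $X$. For any other
generator $b$, the subword of length $\ell$ at a given position of $\phi(b)$ is uniformly
distributed among $2k(2k-1)^{\ell-1}\ge4\cdot3^{\ell-1}$ words. So the probability that
some path in $X$ is labeled by a block is at most
$$kn(n+1)^C(2/3)^{\ell-1},$$
which is exponentially small. Proposition~\ref{prop:injective} finishes the proof.
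\end{proof}

\section{Proof of the Trivalent Fatgraph Theorem}\label{sec:proof}

In this section $L$ is any irredundant $\epsilon$-pseudorandom union of circles, with
$\epsilon$ small. Implied constants depend only on $k$.

For distinct letters $x,y$, let $V_{xy}=V_{yx}$ be the set of vertices of $L$ whose
outgoing labels are $x$ and $y$. Put $m_{xy}=|V_{xy}|=N(x^{-1}y)$, so that
$\sum_{y\ne x}m_{xy}=N(x)$. Set
$$K=|L|/k,\qquad M=K/(2k-1),\qquad p=2k-2.$$
Then $m_{xy}=(1+O(\epsilon))M$ and $N(x)=(1+O(\epsilon))K$. Also $N(\sigma)$ lies between
two positive constant multiples of $M$ whenever $|\sigma|\le6$.

\subsection{Rectangles and triangles}

An {\em internal edge} is an unordered pair of vertices of $L$ with exactly one outgoing
label in common. A {\em triangle} is a set $\{i,j,l\}$ with $i\in V_{xy}$, $j\in V_{xz}$
and $l\in V_{yz}$, for distinct letters $x,y,z$. It contains three internal edges. A
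{\em rectangle} is an unordered pair of immersed paths in $L$ with the same nonempty
label, whose initial vertices form an internal edge, as do their terminal vertices. The
paths are its {\em sides} and the internal edges are its {\em ends}. Reversing both sides
gives the same rectangle.

Each internal edge $\{i,j\}$ occurs exactly once as an end of a rectangle. To find it,
leave $i$ and $j$ along their common label, and continue for as long as the labels agree.
They cannot agree forever, for by periodicity they would then agree in the backward
direction too. In particular, there are finitely many rectangles.

We want positive weights on the rectangles and triangles which match along every internal
edge. If all the $m_{xy}$ were equal to $M$, we could give weight $1$ to each rectangle
and $1/M$ to each triangle. In general we perturb this solution. We do so first for the
sides of the rectangles, which can be adjusted without reference to their partners.

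\subsection{Tagged segments}

A {\em flag} is an ordered triple $\xi=(x,y,z)$ of distinct letters. We write
$$\bar\xi=(y,x,z),\qquad \xi^*=(x,z,y).$$

\begin{definition}
A {\em tagged segment} is a nontrivial immersed edge path in $L$, taken up to reversal,
together with a {\em tag} at each end. A tag is one of the $p$ letters which are not
outgoing labels of $L$ at that vertex. The flag of an end is $(x,y,z)$, where $x$ is the
outgoing label pointing into the path, $y$ is the other outgoing label, and $z$ is the
tag.

If the path has label $u$, and its initial and terminal flags are $\xi$ and $\eta$, then
its {\em type} is $T=(\xi,u,\eta)$, which we identify with $(\eta,u^{-1},\xi)$. The
{\em dual} type is $T^*=(\xi^*,u,\eta^*)$. A segment or a type is {\em short} if
$|u|\le4$.
\end{definition}

Since $u\ne u^{-1}$, we have $T\ne T^*$. Let $N(T)$ be the number of tagged segments of
type $T$. It equals $N(y^{-1}uy')$, where $y,y'$ are the second entries of $\xi,\eta$, and
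so it is comparable to $M$ when $T$ is short.

Tag each side of a rectangle with the labels by which the other side would continue. This
identifies the rectangles with the unordered pairs of tagged segments of dual types.

\begin{definition}
A {\em weight} is a finitely supported rational function $\rho$ on tagged segments. Write
$\rho(T)$ for the total weight of the segments of type $T$. For $\xi=(x,y,z)$ and
$i\in V_{xy}$, write $s_\rho(i,\xi)$ for the total weight of the ends at $i$ with flag
$\xi$. We say that $\rho$
\begin{enumerate}
\item is {\em self-dual} if $\rho(T)=\rho(T^*)$ for all $T$;
\item is {\em balanced} if $s_\rho(i,\xi)=s_\rho(i,\bar\xi)$ for all such $i$ and $\xi$;
\item has {\em degree} $D$ if the segments cover each edge of $L$ with total weight $D$,
counting multiplicity.
\end{enumerate}
\end{definition}

Taking every rectangle once gives the weight $\rho_0(I)=N(T^*)$, where $T$ is the type of
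$I$. It is self-dual, since $\rho_0(T)=N(T)N(T^*)$. Counting internal edges shows that
\begin{equation}\label{eq:rho0}
s_{\rho_0}(i,(x,y,z))=m_{xz}.
\end{equation}
By irredundancy, any two distinct oriented edges with the same label extend to a
rectangle, in exactly one way. So $\rho_0$ covers each edge labeled $x$ with weight
$N(x)-1$.

\subsection{Linear algebra}

To {\em cut} a tagged segment $I$, choose an interior vertex and a tag there. This divides
$I$ into tagged segments $I_1$ and $I_2$, whose new ends have flags $\zeta$ and
$\bar\zeta$ for some $\zeta$. The weight $I-I_1-I_2$ is balanced and has degree $0$. In the
same way, a type $T=(\xi,uv,\eta)$ can be cut into $T_1=(\xi,u,\zeta)$ and
$T_2=(\bar\zeta,v,\eta)$, and this determines a cut of every segment of type $T$.

In the rational vector space with basis the short types, let $B$ be the subspace spanned
by all the vectors $T+T^*$ and $T-T_1-T_2$. These depend on $k$, but not on $L$.

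\begin{lemma}\label{lem:linear}
If a linear functional $g$ vanishes on $B$, then there is a function $h$ on flags such
that $h(\xi^*)=h(\bar\xi)=-h(\xi)$, and $g(\xi,u,\eta)=h(\xi)+h(\eta)$ for every short
type.
\end{lemma}
\begin{proof}
Let $T=(\xi,u,\eta)$ be short with $|u|\ge2$, and let $\alpha$ and $\beta$ be the second
letters of $u$ and of $u^{-1}$. Cutting after the first letter shows that
$g(\xi,u,\eta)-g(\xi^*,u,\eta)$ depends only on $\xi$ and $\alpha$. Call it
$2h(\xi,\alpha)$, and note that $h(\xi^*,\alpha)=-h(\xi,\alpha)$. Dualizing one end at a
time, we get
$$g(T)=\tfrac12\bigl(g(T)-g(T^*)\bigr)=h(\xi,\alpha)+h(\eta,\beta).$$
Apply this formula to a type of length $4$, and to the two halves obtained by cutting it
in the middle. The terms from the outer ends cancel, leaving
$$h(\zeta,\alpha')+h(\bar\zeta,\beta')=0.$$
Every $\zeta,\alpha',\beta'$ for which the two terms are defined arises in this way.
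Hence $h$ does not depend on its second argument, and $h(\bar\zeta)=-h(\zeta)$. This
proves the lemma for $|u|\ge2$. Finally, each type $T_1$ of length $1$ occurs in a cut of
a type $T$ of length $3$, and the formula for $g(T_1)=g(T)-g(T_2)$ follows.
\end{proof}

\subsection{Correcting the weights}

\begin{proposition}\label{prop:weight}
There is a balanced self-dual weight $\rho$ of degree $K-1$ such that
$\rho=(1+O(\epsilon))\rho_0$ on short segments, and $\rho=\rho_0$ on all others. Its values
have a common denominator of size $|L|^{O(1)}$.
\end{proposition}
\begin{proof}
We first use segments of length $1$ to correct the balance and the degree. Define
$$f(x,y,z)=\frac{K-m_{xy}}{p}-m_{xz}=O(\epsilon M).$$
Summing over the $p$ tags $z\ne x,y$ gives $\sum_zf(x,y,z)=K-N(x)$. For a tagged segment
$I$ of length $1$ and type $(\xi,x,\eta)$, put
$$\rho_1(I)=\frac{f(\xi)+f(\eta)}{p}-\frac{K-N(x)}{p^2}=O(\epsilon M),$$
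and let $\rho_1$ vanish on longer segments. Recall that $N(x)=N(x^{-1})$. So summing over
the tag at one end gives $s_{\rho_1}(i,\xi)=f(\xi)$, and summing over both tags shows that
$\rho_1$ covers each edge labeled $x$ with weight $K-N(x)$. Thus $\rho_0+\rho_1$ has degree
$K-1$. It is balanced, because by \eqref{eq:rho0} the quantity
$s_{\rho_0+\rho_1}(i,(x,y,z))=(K-m_{xy})/p$ is symmetric in $x$ and $y$.

We now use cuts to restore self-duality. Let $\omega=\sum_T\rho_1(T)\,T$. If $g$ and $h$
are as in Lemma~\ref{lem:linear}, then
$$g(\omega)=\sum_{(x,y,z)}h(x,y,z)\left(\frac{m_{xy}(K-m_{xy})}{p}-m_{xy}m_{xz}\right)=0,$$
since $h$ is alternating, while the first term in parentheses is symmetric in $x,y$ and the
second is symmetric in $y,z$. Therefore $\omega\in B$, say
$$\omega=\sum_T\nu_T(T+T^*)+\sum_{\kappa}\lambda_\kappa(T-T_1-T_2),$$
where $\kappa$ runs over the cuts of short types $T$ into $T_1,T_2$. Choose the
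coefficients by a rational linear map on $B$, fixed independently of $L$. The entries of
$\omega$ are $O(\epsilon M^2)$ and have bounded denominators, so the same holds for the
$\lambda_\kappa$. Spread each cut evenly over the segments to which it applies:
$$\rho_2=-\sum_\kappa\frac{\lambda_\kappa}{N(T)}\sum_{I\text{ of type }T}(I-I_1-I_2).$$
This weight is supported on short segments, is balanced, and has degree $0$. A given segment
occurs in only $O(1)$ of its terms, so its values are $O(\epsilon M)$. By construction
$\rho_1+\rho_2$ is self-dual.

Take $\rho=\rho_0+\rho_1+\rho_2$. The estimate holds because $\rho_0$ is comparable to $M$
on short segments. A common denominator is a constant times the product of the $N(T)$ over
the short types $T$.
\end{proof}

\subsection{Gluing up}

Give the rectangle with sides $I,J$ of types $T,T^*$ the weight
$$\mu=\frac{\rho(I)\rho(J)}{\rho(T)}.$$
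This is symmetric in $I$ and $J$ by self-duality, and the rectangles having $I$ as a side
have total weight $\rho(I)$. With $\rho_0$ in place of $\rho$ the formula gives $1$. Hence
$\mu=1+O(\epsilon)$ for short rectangles, and $\mu=1$ for the rest. For an internal edge
$\{i,j\}$, let $\mu_{ij}$ be the weight of the rectangle which ends there.

Fix a set of three distinct letters $x,y,z$, and let $i,j,l$ range over
$V_{xy},V_{xz},V_{yz}$ respectively. Since $\rho$ is balanced,
$$\sum_j\mu_{ij}=s_\rho(i,(x,y,z))=s_\rho(i,(y,x,z))=\sum_l\mu_{il}.$$
Call this number $s_i$, and define $s_j$ and $s_l$ in the same way. The sums $\sum_is_i$,
$\sum_js_j$ and $\sum_ls_l$ then have a common value $s$. Give the triangle $\{i,j,l\}$ the
weight
\begin{align*}
\theta_{ijl}={}&\frac{\mu_{ij}}{m_{yz}}+\frac{\mu_{il}}{m_{xz}}+\frac{\mu_{jl}}{m_{xy}}\\
&-\frac{s_i}{m_{xz}m_{yz}}-\frac{s_j}{m_{xy}m_{yz}}-\frac{s_l}{m_{xy}m_{xz}}
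+\frac{s}{m_{xy}m_{xz}m_{yz}}.
\end{align*}
(This is the usual inclusion--exclusion formula for a table with prescribed two-dimensional
marginals; compare \cite{GKZ}.) When we sum over $l$, the second and fourth terms cancel, as
do the third and fifth, and the sixth and seventh. By symmetry,
\begin{equation}\label{eq:match}
\sum_l\theta_{ijl}=\mu_{ij},\qquad\sum_j\theta_{ijl}=\mu_{il},\qquad
\sum_i\theta_{ijl}=\mu_{jl}.
\end{equation}
Each of the seven fractions is $(1+O(\epsilon))/M$, and four are added while three are
subtracted. So all the weights $\mu$ and $\theta$ are positive once $\epsilon$ is small
enough in terms of $k$.

To get these weights from products of at most two values of $\rho$, we have divided only by
the $m_{xy}$ and by the $\rho(T)$ with $T$ short. These are $O(1)$ rational numbers, with
numerators and denominators of size $|L|^{O(1)}$. So all the weights have a common
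denominator $Q=|L|^{O(1)}$.

Take $Q\mu$ copies of each rectangle, regarded as a band running between its two sides. Take
$Q\theta$ copies of each triangle, regarded as a disk with corners marked $i,j,l$. By
\eqref{eq:match}, each internal edge $\{i,j\}$ appears as often on the bands as on the disks.
Glue these appearances in pairs, matching $i$ to $i$ and $j$ to $j$. The result is the
thickening of a graph $X$ with a trivalent vertex for each disk and a labeled arc for each
band. Every component contains a disk, and so has $\chi<0$. The arcs have reduced labels, and
the three arcs at a trivalent vertex begin with distinct letters $x,y,z$. So $X$ is folded.

The boundary $\partial S(X)$ is the union of the sides of the bands, and each side maps to
$L$. The two sides meeting at a corner marked $i\in V_{xy}$ leave it with labels $x$ and $y$.
Hence $\partial S(X)\to L$ is a covering map, and by Proposition~\ref{prop:weight} its degree
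is $Q(K-1)$ everywhere. In particular $X$ has at most $Q(K-1)|L|=|L|^{O(1)}$ vertices.

It remains to check $(*)$. The three corners of a triangle are distinct vertices of $L$. The
two sides of a rectangle never reach the same vertex of $L$ at the same time: since they have
the same label and $L$ is folded, they would then coincide. So $X$ spans $L$. This proves
Theorem~\ref{thm:fatgraph}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
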